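# Hot spots of the heat equation with a non-radial inverse-square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishige, Kabeya and Mukai classified the large-time behaviour of the maximum points of $e^{-t(-\Delta+V)}\varphi$ for radial inverse-square potentials whose positive harmonic function has growth exponent $A>-N/2$. We remove both the radial symmetry and the restriction on $A$. The asymptotic profile and the basic classification need only that $|x|^2V$ has a limit at infinity. This limit may depend on the direction, and no rate of convergence is required. When the non-radial part of $V$ decays faster, we also determine the direction of escape and the limit points. For $A>0$ our decay condition is sharp.

## 1. Introduction

Let $N\ge2$, let $L=-\Delta+V\ge 0$ on $\mathbb R^N$, and let $u=e^{-tL}\varphi$. The *hot spots* at time $t$ are the maximum points of $u(\cdot,t)$.

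### Previous results

For $V=0$, Chavel and Karp [CK] showed that the hot spots converge to the centre of mass of $\varphi$. Ishige and Kabeya [IK] treated several classes of radial potentials.

The most general classification I know is that of Ishige, Kabeya and Mukai [IKM], which rests on the profile theorem of [IM]. Their condition (V) requires that $V$ be radial and $C^1$, that $r^2V$ converge at a power rate at $0$ and at $\infty$, and that $V'=O(r^{-3})$ at infinity. They also assume that $\varphi\in L^2(e^{|x|^2/4}dx)$ and that the positive solution of $LU=0$ has growth exponent $A>-N/2$.

More recently, Hatcher [H] located the hot spots on exact cones, and Ordean [O] gave higher-order expansions for the exact Hardy potential. All of this work on potentials and cones uses separation of variables.

Without symmetry, heat kernel expansions are known for short-range potentials [M], and local convergence is known when $U\in L^2$ (see [P2]). These results overlap with special cases of Theorem 1. I know of no earlier classification of hot spots for non-radial inverse-square potentials, or for $A\le -N/2$.

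### Setting

Write $x=r\omega$ and $\langle x\rangle=1+r$. Let $d\omega$ be the normalized measure on $S=S^{N-1}$, and let $|S|$ be the area of $S$. We assume the following.

**(H1)** $V\in L^\infty_{\rm loc}(\mathbb R^N\setminus P)$ for a finite set $P$. The equation $LU=0$ has a positive solution on $\mathbb R^N\setminus P$ with $U\asymp|x-p|^{\alpha_p}$ near each $p\in P$, where $\alpha_p\ge-(N-2)/2$.

**(H2)** $r^2V(r\omega)\to q(\omega)$ uniformly as $r\to\infty$, for some $q\in L^\infty(S)$.

If $P=\emptyset$, then (H1) just says that $L\ge0$. Every nonnegative operator satisfying (V) satisfies (H1) and (H2), by [IKO, Theorem 1.1].

We use the Friedrichs extension of $L$ from $C_c^\infty(\mathbb R^N\setminus P)$, and assume $\langle x\rangle^n\varphi\in L^2$ for all $n$. Put
$$d\mu=U^2dx,\qquad \Delta_\mu=U^{-2}\operatorname{div}(U^2\nabla\,\cdot\,),\qquad M=\int\varphi U\,dx,\qquad Z(t)=\int e^{-|x|^2/4t}d\mu .$$

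Let $\sigma_0<\sigma_1<\cdots$ be the distinct eigenvalues of $-\Delta_S+q$, and let $\psi>0$ be its normalized ground state. Set $\bar f(r)=\int_S f(r\omega)\psi\,d\omega$. By Lemma 1 below, the limit
$$A=\lim_{r\to\infty}r\bar U'(r)/\bar U(r)$$
exists and satisfies $A(A+N-2)=\sigma_0$. For $k\ge1$, let $A_k$ be the larger root of $\alpha(\alpha+N-2)=\sigma_k$. Put
$$d=N+2A,\qquad \gamma=A_1-A .$$
Since $2-N-A_1<A<A_1$, we have
$$\gamma>\max(0,2-d).\tag{1.1}$$

### Results

**Theorem 1 (profile).** *Assume (H1) and (H2), and define $E$ by*
$$u(x,t)=\frac{U(x)}{Z(t)}\Big(Me^{-|x|^2/4t}+E(x,t)\Big).$$
*As $t\to\infty$:*

*(a) If $d>0$, then $\sup_x(1+|x|/\sqrt t)^n|E(x,t)|\to0$ for every $n$.*

*(b) If $d\le0$, then $E\to0$ locally uniformly, and $UE\to0$ uniformly outside a ball.*

From now on let $M>0$. If some $\alpha_p<0$, Theorem 1 shows that for large $t$ the solution is $+\infty$ exactly at those poles. In Theorems 2–5 we therefore assume, besides (H1) and (H2), that $U$ extends continuously to $\mathbb R^N$.

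Let $\Pi$ be the set of maximum points of $U$, and let $x_t$ be an arbitrary hot spot at time $t$. We say the hot spot is *eventually unique* if, for large $t$, there is exactly one and it moves along a $C^1$ curve. Condition **(D)** means that $\nabla V=O(r^{-3})$ at infinity.

**Theorem 2 (classification).**

*(a) If $A>0$, then $|x_t|/\sqrt t\to\sqrt{2A}$, and every limit point of $x_t/|x_t|$ maximizes $\psi$. If (D) holds and $\psi$ has a unique, nondegenerate maximum point, the hot spot is eventually unique.*

*(b) If $A=0$, then $|x_t|=o(\sqrt t)$ and $U(x_t)/\max_{|x|\le\sqrt t}U\to1$. In particular, $|x_t|\to\infty$ if $\Pi=\emptyset$.*

*(c) If $A<0$, then $\operatorname{dist}(x_t,\Pi)\to0$. If $x_t\to x_*\notin P$, $V$ is Hölder near $x_*$, and $\nabla^2U(x_*)<0$, the hot spot is eventually unique.*

For $\theta>0$, condition **(R$_\theta$)** means that $q$ is a constant $\lambda$ and that
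$$W:=V-\bar V=O(r^{-2-\theta})\quad\text{as }r\to\infty.$$
It imposes no symmetry or smallness on bounded sets. When $q$ is constant,
$$\gamma=\sqrt{\big(A+\tfrac{N-2}2\big)^2+N-1}-\big(A+\tfrac{N-2}2\big),\tag{1.2}$$
so $1-\gamma$ has the sign of $A$.

Let $U_1(r)$ be a positive solution, for large $r$, of $(-\Delta+\bar V+(N-1)r^{-2})U_1=0$ with growth exponent $A_1$. If $d>2$ and $\theta>\gamma$, there is a unique $\mathbf h:\mathbb R^N\to\mathbb R^N$ with
$$\Delta_\mu\mathbf h=0,\qquad \mathbf h=U_1\omega/U+o(1)\ \text{ at infinity}$$
(see §6). Define
$$\Xi=\int\varphi\,U\,\mathbf h\,dx .$$
A different choice of $U_1$ changes $\Xi$ only by a positive factor.

**Theorem 3 ($A>0$: direction).**

*(a) Assume $A>0$, (R$_\theta$) with $\theta>\gamma$, and $\Xi\ne0$. Then $x_t/\sqrt t\to\sqrt{2A}\,\Xi/|\Xi|$. Under (D), the hot spot is eventually unique.*

*(b) The condition $\theta>\gamma$ is sharp. Let $\lambda>0$, and let $\gamma$ correspond to the positive root $A$. Let $V\ge0$ be smooth and equal to $\lambda r^{-2}-\omega_1r^{-2-\gamma}$ for large $r$. Then $x_t/\sqrt t\to\sqrt{2A}\,e_1$ for every $\varphi$ with $M>0$.*

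**Theorem 4 ($A<0$: selection).** *Let $A<0$. Assume either $\gamma>2$, which is automatic if $A\le-N/2$, or (R$_\theta$) with $\theta>2-\gamma$. Then there is a unique $F$ with*
$$\Delta_\mu F=1,\qquad F(0)=0,\qquad \operatorname{osc}_{\partial B_r}F=O(r^\delta)\ \text{ for some }\delta<\gamma.\tag{1.3}$$
*Every limit point of $x_t$ minimizes $F$ on $\Pi$.*

*If $V$ satisfies (V), then $|x_t|\to r_*:=\min_{x\in\Pi}|x|$. If in addition $\Xi_0:=\int\varphi U_1\omega\,dx\neq0$, where $U_1$ is the solution regular at $0$, then $x_t\to r_*\Xi_0/|\Xi_0|$.*

Thus for $A\ne0$ a non-radial part of size $O(|x|^{-3})$ is always allowed. This is the size produced by several inverse-square poles.

**Theorem 5 ($A=0$).** *Let $N\ge3$, $A=0$ and $V=O(r^{-2-\epsilon})$ for some $\epsilon>0$. Assume (R$_\theta$) with $\theta>1$. Normalize $U\to1$ and $U_1\sim r$ at infinity. Then (1.3) has a unique solution, and the following hold.*

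*(a) If $\Pi\ne\emptyset$, then $x_t$ is bounded, and its limit points maximize $\Xi\cdot\mathbf h-NMF$ on $\Pi$.*

*(b) If $\Pi=\emptyset$, then $2t\nabla U(x_t)=s_tx_t-\Xi/M+o(1)$ with scalars $s_t\to1$.*

*(c) Suppose that $\Pi=\emptyset$ and $V=O(r^{-N-1-\epsilon})$, and that $\Lambda:=\lim_{r\to\infty}(N-2)|S|r^{N-2}(1-U)$ is positive. Define $z\in\mathbb R^N$ by*
$$U=1-\frac{\Lambda}{|S|}\Big(\frac{r^{2-N}}{N-2}+\frac{z\cdot\omega}{r^{N-1}}\Big)+o(r^{1-N}).\tag{1.4}$$
*Then $|x_t|\sim(2\Lambda t/|S|)^{1/N}$. If $\Xi/M\ne z$, then*
$$\frac{x_t}{|x_t|}\to\frac{\Xi/M-z}{|\Xi/M-z|},$$
*and under (D) the hot spot is eventually unique.*

If $P=\emptyset$, then $\Lambda=\int VU\,dx$ and $\Lambda z=\int xVU\,dx$. So the hot spots escape in the direction from the centre $z$ of the potential to the centre $\Xi/M$ of the data. Part (c) applies to every bounded, compactly supported $V\ge0$ with $V\not\equiv0$.

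Two refinements in [IKM] are not extended here. One is the second-order analysis for $N=2$, $q=0$, where we prove only Theorems 1 and 2. The other is their uniqueness criteria at degenerate maxima of $U$.

## 2. Elliptic estimates

Put $v=u/U$, $v_j=\partial_t^jv$ and $c(t)=v(0,t)$. Since $N+2\alpha_p\ge2$, the set $P$ has zero capacity for the form $\mathcal E(f)=\int|\nabla f|^2d\mu$. Hence $v=e^{t\Delta_\mu}(\varphi/U)$, and $e^{t\Delta_\mu}$ is a symmetric Markov semigroup. This is also the notion of solution in [IKM].

The weights $|x|^\alpha$, $\alpha>-N$, are doubling and support the Poincaré inequality [HKM]. So Moser's local theory applies across $P$ [St]. Weak solutions of $\partial_tv=\Delta_\mu v$, and of $\Delta_\mu w=f\in L^\infty$, satisfy the comparison principle and local $L^1$–$L^\infty$ and Hölder estimates. We call $w$ *harmonic* if $\Delta_\mu w=0$.

Away from $P$, *interior estimates* means the usual rescaled $W^{2,p}$ and $W^{2,1}_p$ estimates. They also apply to time derivatives, because the coefficients do not depend on $t$.

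Fix a large $R_0$ with $P\subset B_{R_0/2}$. Let $\chi$ be a radial cutoff that vanishes on $B_{R_0}$ and equals $1$ outside $B_{2R_0}$.

**Lemma 1.** *The limit $A$ exists and $A(A+N-2)=\sigma_0$. Moreover,*
$$U(Ry)/\bar U(R)\to|y|^A\psi(y/|y|)\quad\text{in }C^1_{\rm loc}(\mathbb R^N\setminus\{0\})\text{ as }R\to\infty.$$
*If $d>2$ and (H2) holds with a power rate, then $\bar U\sim Cr^A$ for some $C>0$.*

*Proof.* Harnack's inequality and interior estimates on annuli give $U\asymp\bar U$ and $|\nabla U|\le CU/r$ for large $r$. Test $LU=0$ against $\psi$. The bounded function $\mathcal A=r\bar U'/\bar U$ then satisfies
$$r\mathcal A'=\sigma_0-\mathcal A(\mathcal A+N-2)+o(1).$$
For large $r$, a level that is not a root of the quadratic can be crossed in only one direction. Hence $\mathcal A$ converges, and its limit must be a root.

We now pass to dilation limits, as in [P1]. A subsequential limit of $U(R\,\cdot)/\bar U(R)$ solves $(-\Delta+qr^{-2})U_\infty=0$ off the origin. It is $O(r^A)$ on $(0,\infty)$, and its $\psi$-component is $r^A$. Its components with eigenvalue $\sigma_k$, $k\ge1$, are combinations of $r^{A_k}$ and $r^{2-N-A_k}$, so they vanish.

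Under the last hypothesis,
$$r(\mathcal A-A)'=-(d-2+o(1))(\mathcal A-A)+O(r^{-\epsilon}).$$
So $\mathcal A-A$ decays like a power, and we integrate. ∎

It follows that
$$\Delta_\mu r^\delta=\delta(\delta+d-2+o(1))\,r^{\delta-2}\qquad(r\to\infty).\tag{2.1}$$
Also, $\bar U$ is regularly varying with index $A$, and we use Potter's bounds and Karamata's theorem [BGT] freely. In particular:

- If $d>0$, then $Z(t)\sim z_0t^{N/2}\bar U(\sqrt t)^2$, where $z_0=\int e^{-|y|^2/4}|y|^{2A}\psi^2dy$. Moreover $0\le tZ'(t)\le CZ(2t)\le CZ(t)$.
- If $d\le0$, then $m(R):=\mu(B_R)$ is slowly varying and $Z(t)\sim m(\sqrt t)$.

**Lemma 2.** *For $\delta>2-d$, $\delta\ne0$, there is $\Phi_\delta$ with $|\Phi_\delta|\le C\langle x\rangle^\delta$ and $\Delta_\mu\Phi_\delta\ge\langle x\rangle^{\delta-2}$ weakly on $\mathbb R^N$.*

*Proof.* Take $R_1$ large and put $\Psi=\delta^{-1}\max(r,R_1)^\delta$. By (2.1), $\Delta_\mu\Psi\ge C^{-1}r^{\delta-2}\mathbf 1_{r>R_1}$; the surface term at $r=R_1$ is positive. Solve $\Delta_\mu\phi=1$ in $B_{3R_1}$. Let $\zeta\in C_c^\infty(B_{2R_1})$ equal $1$ on $B_{R_1}$. Then $\Delta_\mu(\zeta\phi)$ is bounded and equals $1$ on $B_{R_1}$. A suitable positive combination of $\Psi$ and $\zeta\phi$ works. ∎

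The next lemma uses the compactness iteration of Avellaneda and Lin [AL].

**Lemma 3.** *Let $\delta>\max(0,2-d)$ and let $R$ be large. Suppose $w\in C(\bar B_R)$ satisfies $|\Delta_\mu w|\le K\langle x\rangle^{\delta-2}$ in $B_R$. Put $Q=\operatorname{osc}_{\partial B_R}w+KR^\delta$.*

*(i) If $0<\delta'\le\delta$ and $\delta'<\gamma$, then $\operatorname{osc}_{B_r}w\le CQ(r/R)^{\delta'}$ for $1\le r\le R$.*

*(ii) Suppose $q=0$, $A=0$, $1<\delta<2$, and $\mathbf h=x+o(|x|)$ is harmonic. Then there is $b\in\mathbb R^N$ with $\operatorname{osc}_{B_r}(w-b\cdot\mathbf h)\le CQ(r/R)^\delta$ for $1\le r\le R$.*

*Proof.* Let $w_\rho$ be the harmonic function in $B_\rho$ with the boundary values of $w$. Comparison with $\Phi_\delta$ gives $|w-w_\rho|\le CK\rho^\delta$. In particular, $\operatorname{osc}_{B_R}w\le CQ$.

(i) We claim that there are $\tau\in(0,\frac14)$ and $\rho_0$ such that every harmonic $h$ in $B_\rho$, $\rho\ge\rho_0$, satisfies
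$$\operatorname{osc}_{B_{\tau\rho}}h\le\tfrac12\tau^{\delta'}\operatorname{osc}_{B_\rho}h.$$

Take harmonic functions $0\le h_i\le1$ on balls $B_{\rho_i}$ with $\rho_i\to\infty$. By Lemma 1, a subsequence of $h_i(\rho_i\,\cdot)$ converges locally uniformly in $B_1\setminus\{0\}$. The limit $h_\infty$ is harmonic for the weight $r^{2A}\psi^2$.

Expand $\psi h_\infty$ in eigenfunctions on $S$. By boundedness, the components with $k\ge1$ are multiples of $r^{A_k-A}$. Parseval's identity and interior estimates give $\operatorname{osc}_{\partial B_\tau}h_\infty\le C_0\tau^\gamma$, with $C_0$ independent of the sequence. Choose $\tau$ with $C_0\tau^\gamma<\frac12\tau^{\delta'}$. Since $\operatorname{osc}_{B_{\tau\rho}}h=\operatorname{osc}_{\partial B_{\tau\rho}}h$, the claim follows by contradiction.

Applied to $w_\rho$, the claim gives
$$\operatorname{osc}_{B_{\tau\rho}}w\le\tfrac12\tau^{\delta'}\operatorname{osc}_{B_\rho}w+CK\rho^\delta .$$
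Iteration proves (i).

(ii) Here $\operatorname{osc}_{\partial B_\tau}(h_\infty-b\cdot y)\le C_0\tau^2$ for some $b$, and $\mathbf h(\rho y)/\rho\to y$. The same argument gives
$$\min_b\operatorname{osc}_{B_\rho}(w-b\cdot\mathbf h)\le CQ(\rho/R)^\delta\qquad(\rho_0\le\rho\le R).$$
For large $\rho$ we have $\operatorname{osc}_{B_\rho}(b\cdot\mathbf h)\asymp|b|\rho$. So the minimizers satisfy $|b_\rho-b_{\rho'}|\le CQ\rho^{\delta-1}R^{-\delta}$ for $\rho\le\rho'\le2\rho$. Sum over dyadic scales and take $b=b_{\rho_0}$. ∎

**Lemma 4.** *Let $|f|\le K\langle x\rangle^{\delta-2}$.*

*(i) If $\max(0,2-d)<\delta<\gamma$, then $\Delta_\mu w=f$, $w(0)=0$ has a solution with $|w|\le CK\langle x\rangle^\delta$. It is the only solution with $\operatorname{osc}_{\partial B_r}w=O(r^{\delta'})$ for some $\delta'<\gamma$.*

*(ii) If $2-d<\delta<0$, then $\Delta_\mu w=f$ has a solution with $|w|\le CK\langle x\rangle^\delta$.*

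*Proof.* Solve the equation in $B_R$ with zero boundary values, and let $R\to\infty$. In (i), subtract the value at $0$ and use Lemma 3(i). In (ii), compare with $K(\max_{\partial B_R}\Phi_\delta-\Phi_\delta)$. For uniqueness in (i), apply Lemma 3(i) to the difference of two solutions, with $K=0$ and an exponent close to $\gamma$, and let $R\to\infty$. ∎

## 3. Proof of Theorem 1(a)

**Step 1: outer bounds, valid for every $d$.** We first show that
$$\int|v|\langle x\rangle^nd\mu\le C_n(1+t)^{n/2}.\tag{3.1}$$
It suffices to treat $v\ge0$ and even $n$. The case $n=0$ is the $L^1$ contraction property. For $n\ge2$, test the equation with $\chi r^n$, cut off smoothly at radius $R$. The $\mu$-Laplacian of this test function is $O(\langle x\rangle^{n-2})$ uniformly in $R$, so (3.1) follows by induction.

The same cutoffs show that $\int vh\,d\mu$ is conserved for every harmonic $h$ of polynomial growth. In particular, $\int v\,d\mu=M$.

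By (3.1) and interior estimates, for each $a>0$ and large $t$,
$$|v_j(x,t)|\le Ct^{-j-N/2}\,\bar U(\sqrt t)^{-2}\,(|x|/\sqrt t)^{-n}\qquad(|x|\ge a\sqrt t).\tag{3.2}$$
Using unit cylinders instead, we find that $v(\cdot,1)$ is bounded. Hence $v$ is bounded for $t\ge1$.

**Step 2: inner bounds.** Now let $d>0$. We adapt the barrier of [IM, Lemma 3.1]. Add a constant to $\Phi_2$ so that it is nonnegative, and put $f=t^{-j}/Z$. Since $-Cf/t\le f'\le0$, for large $C_1$ we have
$$(\partial_t-\Delta_\mu)\big[f(2-C_1\Phi_2/t)\big]\ge2f'+C_1f/t\ge0 .$$
For small $a$ and large $T$, the bracket lies between $f$ and $2f$ on $\{|x|\le a\sqrt t,\ t\ge T\}$. Comparison on this set, together with (3.2), gives
$$|v_j|\le Ct^{-j}Z^{-1}(1+|x|/\sqrt t)^{-n}\qquad(x\in\mathbb R^N,\ t\ge T).\tag{3.3}$$
Apply Lemma 3(i) to $\Delta_\mu v_j=v_{j+1}$ with $\delta=2$ and $R=\sqrt t$. For $0<\kappa<\min(1,\gamma)$ and all $x$, we obtain
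$$|v_j(x,t)-v_j(0,t)|\le Ct^{-j}Z^{-1}(\langle x\rangle/\sqrt t)^\kappa.\tag{3.4}$$

**Step 3: the rescaled limit.** Put $w_R(y,s)=Z(R^2)\,v(Ry,R^2s)$ and $d\mu_\infty=z_0^{-1}|y|^{2A}\psi^2dy$. Along subsequences, $w_R$ and $\partial_sw_R$ converge locally uniformly for $y\ne0$, $s>0$. By Lemma 1 and (3.3), each limit $w$ satisfies
$$\partial_sw=\Delta_{\mu_\infty}w\ \ (y\neq0),\qquad|w|\le C_ns^{-d/2}(1+|y|/\sqrt s)^{-n},\qquad\int w\,d\mu_\infty=M.\tag{3.5}$$

We show that (3.5) determines $w$. Let $Y$ be an eigenfunction with eigenvalue $\sigma_k$. Put $g=A_k-A$ if $k\ge1$, and take $g=0$, $Y=\psi$ if $k=0$. For $s<\tau$, the function
$$\phi=(\tau-s)^{-d/2-g}\,|y|^g\,e^{-|y|^2/4(\tau-s)}\,Y/\psi$$
solves the backward equation.

The integral $\int w\phi\,d\mu_\infty$ is independent of $s$. For $k\ge1$, cutting $\phi$ off at $|y|=\epsilon$ produces an error $O(\epsilon^{d+g-2})$, which tends to $0$ by (1.1). For $k=0$, cut off $\phi-\phi(0,s)$ instead, with error $O(\epsilon^d)$, and use conservation of mass.

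Letting $s\to0$, we find that the integral equals $M\tau^{-d/2}$ for $k=0$ and vanishes for $k\ge1$. As $\tau$ ranges over $(s,\infty)$, these values determine the Laplace transform in $|y|^2$ of every angular component of $w(\cdot,s)$.

So (3.5) has only one solution, which is $Ms^{-d/2}e^{-|y|^2/4s}$. We use (3.4) near $y=0$ and (3.3) for large $|y|$ to conclude the proof of (a). ∎

The same argument gives
$$Z(t)c(t)\to M,\qquad tZ(t)c'(t)\to-dM/2 .\tag{3.6}$$

## 4. The case $d\le0$

Put $\nu=1-d/2\ge1$, so that $2\nu<\gamma$ by (1.1). Write $(\cdot,\cdot)$ for the inner product of $L^2(\mu)$, and let $e=\mathbf 1_{B_1}/m(1)$. In this section $\epsilon>0$ is arbitrarily small and $t$ is large.

**Step 1: a Hardy inequality.** For $w$ in the form domain,
$$\int\big(w-(w,e)\big)^2\langle x\rangle^{-2}d\mu\le C\mathcal E(w).\tag{4.1}$$
Indeed, (2.1) gives $-\Delta_\mu r^\nu\ge\frac12\nu^2r^{\nu-2}$ for $r>R_1$, if $R_1$ is large. Hence $\int f^2r^{-2}d\mu\le C\mathcal E(f)$ for $f$ compactly supported in that region.

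For $w\in C_c^\infty$, apply this to $w-(w,e)$, cut off at radii $R_1$ and $R$. The outer cutoff costs $R^{d-2+o(1)}$, which tends to $0$. The Poincaré inequality on a fixed ball controls the remaining terms. Density gives (4.1).

**Step 2: energy decay.** With $\|f\|=\|f\|_{L^2(\mu)}+\|f\|_\infty$, we claim that
$$\mathcal E(e^{t\Delta_\mu}f)\le Ct^{-\nu+\epsilon}\|f\|^2.\tag{4.2}$$
For $d=0$ this follows from the spectral theorem.

For $d<0$ the measure $\mu$ is finite, and we use a weak Poincaré argument as in [RW]. Let $D(t)$ be the squared $L^2(\mu)$-distance of $e^{t\Delta_\mu}f$ from the constants. Then $D'=-2\mathcal E$, and (4.1) gives
$$D\le CR^2\mathcal E+4\|f\|_\infty^2\,\mu(\mathbb R^N\setminus B_R).$$
Integrating with $R=t^{1/2-\epsilon}$ gives $D(t)\le Ct^{d/2+C\epsilon}\|f\|^2$. The energy is nonincreasing in time, so (4.2) follows.

By (4.2), the spectral theorem and Cauchy–Schwarz,
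$$|\partial_t^j(e^{t\Delta_\mu}f,g)|\le Ct^{1-j-\nu+\epsilon}\|f\|\,\|g\|\qquad(j\ge1).$$
Take $f=v(\cdot,1)$, and let $g$ range over functions with $|g|\le1$ supported in a fixed ball. The local $L^1$–$L^\infty$ estimate then gives $|v_j|\le Ct^{1-j-\nu+\epsilon}$ on compact sets.

**Step 3: global bounds.** By (2.1), $t^{1-j-\nu+\epsilon}r^{2\nu-2+\epsilon}$ is a supersolution on $R_1\le r\le a\sqrt t$, for large $R_1$ and small $a$. Since $v$ is bounded, $|v_j|\le Ct^{-j}$ for $r\ge a\sqrt t$. Comparison gives
$$|v_j|\le Ct^{1-j-\nu+\epsilon}\langle x\rangle^{2\nu-2+\epsilon}\quad\text{on }\mathbb R^N\qquad(j\ge1).\tag{4.3}$$
Each $v_j(\cdot,t)$ is bounded, so Lemma 4(i) yields
$$|v_j(x,t)-v_j(0,t)|\le Ct^{-j-\nu+\epsilon}\langle x\rangle^{2\nu+\epsilon}\qquad(j\ge0).\tag{4.4}$$

These bounds also hold for $p(t)=e^{t\Delta_\mu}e$. Put $J(t)=(p(t),e)$. By symmetry, $(v(t),e)=(v(0),p(t))$. Applying (4.4) on both sides gives
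$$c^{(j)}(t)=MJ^{(j)}(t)+O(t^{-j-\nu+\epsilon})\qquad(j=0,1).\tag{4.5}$$

**Step 4: the size of $J$ and $J'$.** The function $J$ is convex, with $J(2t)=\|p(t)\|_{L^2(\mu)}^2$ and $\mathcal E(p(t))=-J'(2t)\le J(t)/t$.

By (3.1) and Cauchy–Schwarz, for large $K$,
$$J(2t)\,m(K\sqrt t)\ge(1-CK^{-2})^2 .$$
On the other hand, put $X=J(t)m(a\sqrt t)$. By (4.1),
$$X\le1+\int_{B_{a\sqrt t}}|p-J|\,d\mu\le1+CaX^{1/2}.$$
Since $m$ is slowly varying, letting $K\to\infty$ and $a\to0$ gives $J\sim1/Z$. In particular, $J=t^{o(1)}$.

By (3.2), $p\le J/2$ for $|x|\ge t^{1/2+\epsilon}$. So (4.1) gives
$$-J'(2t)\ge C^{-1}J(t)^2\int_{|x|>t^{1/2+\epsilon}}r^{-2}d\mu\ge t^{-\nu-C\epsilon}.\tag{4.6}$$

**Proof of Theorem 1(b).** By (4.4), (4.5) and $J\sim1/Z$, we have $Zv\to M$ uniformly for $|x|\le t^{1/4}$. For $|x|\ge t^{1/4}$, we have $U|E|\le CU(1+Z)\to0$, because $A<0$ and $Z=t^{o(1)}$. ∎

## 5. Proof of Theorem 2

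For large $t$, the function $u(\cdot,t)$ is continuous, positive somewhere, and tends to $0$ at infinity. So hot spots exist.

(a) By Theorem 1 and Lemma 1,
$$Z(t)\,u(\sqrt t\,y,t)/\bar U(\sqrt t)\to M|y|^A\psi\,e^{-|y|^2/4}$$
uniformly on $\mathbb R^N$. This locates the maxima. Under (D), Schauder estimates give $C^2$ convergence away from $0$. Then $u(\cdot,t)$ has negative definite Hessian on a ball containing all its maximum points. The implicit function theorem gives the curve.

(b) Put $U^*(R)=\max_{\bar B_R}U$. By Lemma 1, $U^*$ is slowly varying, and $U(x)\le CU^*(\sqrt t)(1+|x|/\sqrt t)$. Hence, uniformly in $x$,
$$\frac{Zu}{U^*(\sqrt t)}=M\,\frac{U}{U^*(\sqrt t)}\,e^{-|x|^2/4t}+o(1).$$
The maximum of the right side tends to $M$. For each $a>0$, its supremum over $|x|\ge a\sqrt t$ is at most $Me^{-a^2/4}+o(1)$. Both claims follow.

(c) Here $U\to0$ at infinity, and Theorem 1 gives $Zu\to MU$ uniformly. Near $x_*$ the convergence is $C^2$ by Schauder estimates, and we conclude as in (a). ∎

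When the leading profile is radial, we use the following variant.

**Lemma 5.** *Suppose that, after a dilation and an increasing affine change of values, $u(\cdot,t)$ has the form $f_t(\rho)+\eta_tg_t(\rho,\omega)$ in polar coordinates, with $0<\eta_t\to0$. Suppose that the hot spots satisfy $\rho\to\rho_*>0$. Suppose also that $g_t\to g$ uniformly near $\{\rho=\rho_*\}$, where $g(\rho_*,\omega)=b\cdot\omega$ and $b\ne0$. Then $x_t/|x_t|\to b/|b|$.*

*If moreover $f_t\to f$ and $g_t\to g$ in $C^2$, and $f''(\rho_*)<0$, the hot spot is eventually unique.*

*Proof.* A hot spot maximizes $g_t$ on its own sphere, which gives the direction. In a small coordinate box around $(\rho_*,b/|b|)$, the Hessian is
$$\begin{pmatrix}f_t''+O(\eta_t)&O(\eta_t)\\ O(\eta_t)&\eta_t\nabla_\omega^2g_t\end{pmatrix}.$$
Its first entry is negative, and the Schur complement $\eta_t\nabla^2_\omega g_t+O(\eta_t^2)$ is negative definite. We conclude as above. ∎

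## 6. The non-radial part of the solution

In this section assume (R$_\theta$) and $d>0$. Then $\psi=1$. Put
$$f^\perp=f-\bar f,\qquad\theta_*=\min(\theta,\ d-2+\gamma).$$

### 6.1 A radial comparison semigroup

Let $V_0=\bar V$ for $r\ge R_0$ and $V_0=\lambda r^{-2}$ for $r<R_0$. Take $R_0$ so large that $|r^2V_0-\lambda|\le\frac12$. For $k\ge1$, put
$$L_k=-\Delta+V_0+k(k+N-2)r^{-2}.$$
Let $U_k$ be the radial solution of $L_kU_k=0$ that equals $r^{A_k}$ near $0$.

The Riccati equation shows that $rU_k'/U_k$ cannot descend to $-(N-2)/2$. So $U_k$ is positive and has growth exponent $A_k$. Theorem 1(a) therefore applies to $L_k$.

On functions with $\bar f=0$, let $T(t)$ be the semigroup of $-\Delta+V_0$. It acts by $e^{-tL_k}$ on the coefficients of the spherical harmonics of degree $k$. Define
$$\|f\|_*=\int\|f(|x|\,\cdot)\|_{L^2(S)}\,U_1\,dx,\qquad\xi(f)=\int fU_1\omega\,dx,$$
$$Z_1(t)=\frac1N\int U_1^2e^{-r^2/4t}dx,\qquad\Gamma_t=Z_1(t)^{-1}U_1e^{-r^2/4t}\,\omega .$$
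Then
$$\|T(t)f\|_*\le\|f\|_*,\qquad\|T(t)f-\xi(f)\cdot\Gamma_t\|_*\to0\quad(t\to\infty).\tag{6.1}$$

The inequality follows from $0\le e^{-tL_k}\le e^{-tL_1}$, Minkowski's inequality, and conservation of $\int gU_1dx$ under $e^{-tL_1}$. By density, it then suffices to prove the limit when $f$ is a function in $C_c^\infty(0,\infty)$ times a spherical harmonic of degree $k$. For $k=1$ this is Theorem 1(a). For $k\ge2$, that theorem gives $\|T(t)f\|_*\le CU_1(\sqrt t)/U_k(\sqrt t)\to0$.

### 6.2 Estimates

Put $\tilde u=\chi u^\perp$. For $1\le s\le t$, Duhamel's formula reads
$$\tilde u(t)=T(t-s)\tilde u(s)+\int_s^tT(t-\tau)G(\tau)\,d\tau,\tag{6.2}$$
where
$$G=-(\chi Wu+2\nabla\chi\cdot\nabla u+u\Delta\chi)^\perp.$$
By (3.3),
$$\|G(t)\|_*\le\frac CZ\int_{R_0}^\infty r^{N-3-\theta}\,\bar UU_1\,(1+r/\sqrt t)^{-n}dr\le Ct^{-1+(\gamma-\theta_*)/2+\epsilon}.\tag{6.3}$$

**Lemma 6.** *Let $0<\beta<\theta_*$ and $0<\beta_1<\min(\gamma,\theta_*)$. Under the hypotheses of Theorem 5, $\beta_1=1$ is also allowed. For large $t$ and $R_0\le r\le\sqrt t$,*
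$$|\partial_t^ju^\perp|+r|\nabla\partial_t^ju^\perp|\le Ct^{-j}Z^{-1}\bar U(r)\,(r^{-\beta}+t^{-\beta_1/2}).\tag{6.4}$$
*Consequently,*
$$|U^\perp|+r|\nabla U^\perp|\le C\bar Ur^{-\beta},\qquad\operatorname{osc}_{\partial B_r}v_j\le Ct^{-j}Z^{-1}(r^{-\beta}+t^{-\beta_1/2}).\tag{6.5}$$

*Proof.* For $r>R_0$,
$$(\partial_t-\Delta+V_0)u^\perp=-(Wu)^\perp.\tag{6.6}$$
By (6.1)–(6.3), $\|\tilde u(t)\|_*\le C(1+t^{(\gamma-\theta_*)/2+\epsilon})$. For $r\asymp\sqrt t$, interior estimates for (6.6) give
$$t^j|\partial_t^ju^\perp|\le C\,\frac{\bar U(\sqrt t)}{Z}\Big(\frac{\bar U(\sqrt t)}{U_1(\sqrt t)}\sup_{[t/2,t]}\|\tilde u\|_*+t^{-\theta/2}\Big)\le C\,\frac{\bar U(\sqrt t)}Z\,t^{-\beta_1/2}.$$
In the setting of Theorem 5, $\|\tilde u\|_*$ is bounded and $\bar U/U_1\asymp1/r$. So this holds with $\beta_1=1$.

Next, let $f=\|\partial_t^ju^\perp(r\,\cdot,t)\|_{L^2(S)}$. By Kato's inequality and the spectral gap of $S$,
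$$(\partial_t+L_1)f\le Ct^{-j}Z^{-1}\bar Ur^{-2-\theta}$$
in the weak sense. For $0\le b<d-2+\gamma$,
$$L_1(\bar Ur^{-b})=\big[\sigma_1-(A-b)(A-b+N-2)+o(1)\big]\bar Ur^{-b-2},$$
and the constant in brackets is positive.

Use this with $b=\beta$ and $b=0$. The right side $B$ of (6.4) then satisfies $(\partial_t+L_1)B\ge C^{-1}r^{-2}B$ on $R_1\le r\le a\sqrt t$, for large $R_1$ and small $a$. A large multiple of $B$ dominates $f$ on the parabolic boundary of this region, by (3.3) and the previous paragraph. Comparison and interior estimates prove (6.4).

Multiply (6.4) with $j=0$ by $Z$ and let $t\to\infty$. This gives the first bound in (6.5). The second follows by writing $v=(\bar u+u^\perp)/(\bar U+U^\perp)$. ∎

### 6.3 The leading non-radial term

Suppose that $d>2$ and $\theta>\gamma$. Then $L(\chi U_1\omega)/U=O(\langle x\rangle^{\gamma-\theta-2+\epsilon})$. By Lemma 4(ii), the equation
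$$\Delta_\mu\mathbf g=L(\chi U_1\omega)/U$$
has a solution that tends to $0$ at infinity. Thus $\mathbf h=\chi U_1\omega/U+\mathbf g$ is harmonic. It is unique by the maximum principle.

Conservation of $\int v\mathbf h\,d\mu$ gives
$$\xi(\tilde u(s))=\Xi-\int v(s)\,\mathbf g\,d\mu\to\Xi\qquad(s\to\infty).$$
Since $\theta_*>\gamma$, the bound (6.3) is integrable. In (6.2), let first $t\to\infty$ and then $s\to\infty$. By (6.1), we obtain $\|\tilde u(t)-\Xi\cdot\Gamma_t\|_*\to0$. Interior estimates for (6.6) upgrade this to
$$\frac{Z_1(t)}{U_1(\sqrt t)}\,u^\perp(\sqrt t\,y,t)\to|y|^{A_1}e^{-|y|^2/4}\;\Xi\cdot\frac y{|y|},\tag{6.7}$$
locally uniformly for $y\ne0$.

Under (D), interpolation gives $\|tW(\sqrt t\,\cdot)\|_{C^\alpha}=O(t^{-\theta(1-\alpha)/2})$ on annuli. Choose $\alpha>0$ with $\theta(1-\alpha)>\gamma$. Schauder estimates then show that (6.7) holds in $C^2_{\rm loc}$.

### 6.4 Proof of Theorem 3

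(a) Since $A>0$, we have $d>2$. Combine Theorem 2(a), (6.7) and Lemma 5, with $f(\rho)=M\rho^Ae^{-\rho^2/4}$.

(b) The function $U$ is subharmonic, so $A$ is the positive root. By Lemma 1 we may normalize $U\sim r^A$. Here $V_0=\lambda r^{-2}$ and $U_1=r^{A_1}$.

The dilations $D_sf(y)=s^{(N+A_1)/2}f(\sqrt s\,y)$ preserve $\|\cdot\|_*$. They satisfy $D_sT(t)=T(t/s)D_s$ and $D_s\Gamma_t=\Gamma_{t/s}$. By Theorem 1 and $d>2$,
$$sD_sG(s)\to G_\infty:=Mz_0^{-1}|y|^{A-2-\gamma}e^{-|y|^2/4}\,\omega_1$$
in $\|\cdot\|_*$. Clearly $\xi(G_\infty)=be_1$ for some $b>0$. By (6.1), the quantity
$$\|sT(t-s)G(s)-be_1\cdot\Gamma_t\|_*=\|T(t/s-1)\,sD_sG(s)-be_1\cdot\Gamma_{t/s}\|_*$$
is bounded, and it tends to $0$ when both $s$ and $t/s$ tend to infinity.

Integrating against $ds/s$ and using (6.2), we get
$$\|\tilde u(t)/\log t-be_1\cdot\Gamma_t\|_*\to0 .$$
Thus (6.7) holds with $u^\perp/\log t$ in place of $u^\perp$ and $be_1$ in place of $\Xi$. Theorem 2(a) and Lemma 5 finish the proof. ∎

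## 7. The inner expansion

If $x_0\in\Pi$, then $U(x_0)v(x_t,t)\ge u(x_t,t)\ge u(x_0,t)$. Hence
$$v(x_t,t)\ge v(x_0,t)\qquad\text{for all }x_0\in\Pi.\tag{7.1}$$

### 7.1 A corrector

Assume (R$_\theta$) and $d>0$. For a radial function $f$, put $\mathcal Rf=0$ on $B_{R_0}$ and
$$\mathcal Rf(r)=\int_{R_0}^rs^{1-N}\bar U(s)^{-2}\int_{R_0}^s\tau^{N-1}\bar U(\tau)^2f(\tau)\,d\tau\,ds\qquad(r\ge R_0).$$
Then $|(\mathcal Rf)'|\le Cr\sup_{B_r}|f|$. By (6.5),
$$\Delta_\mu\mathcal Rf=f+O\big(\langle x\rangle^{-\beta}\sup\nolimits_{B_r}|f|\big).$$

Suppose that $\max(0,2-d)<\delta_1<\gamma$ and $\delta_1\ge2-\beta$. Apply Lemma 4(i) to the right side $1-\Delta_\mu\mathcal R1$. This gives the unique solution of (1.3), in the form
$$F=\mathcal R1+F_1,\qquad F_1=O(\langle x\rangle^{\delta_1}).\tag{7.2}$$
Put
$$w=v-c-c'F-\mathcal R(\bar v_1-c'),\qquad R=\sqrt t .$$
Then $w(0)=0$. By (3.4) and (6.5),
$$|\Delta_\mu w|\le\frac C{tZ}\min\big\{\langle x\rangle^{-\beta}+R^{-\beta_1},\ (\langle x\rangle/R)^\kappa\big\}\quad\text{in }B_R,\tag{7.3}$$
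$$\operatorname{osc}_{\partial B_R}w\le\frac C{tZ}\big(R^{\delta_1}+R^{2-\beta_1}\big).\tag{7.4}$$

### 7.2 Proof of Theorem 4

We show that $c'(t)<0$ for large $t$, and that
$$v(x,t)=c(t)+c'(t)\big(F(x)+o(1)\big)\quad\text{locally uniformly}.\tag{7.5}$$
Together with (7.1) and Theorem 2(c), this proves the selection rule.

When $\gamma>2$, Lemma 4(i) directly provides $F$, with $F=O(\langle x\rangle^\delta)$ for every $\delta>\max(2,2-d)$.

*Case 1: $d\le0$.* Fix $\kappa\in(0,1)$ with $2\nu+2\kappa<\gamma$. Interpolating between (4.3) and (4.4) gives
$$|v_1-c'|\le Ct^{-\nu-\kappa+\epsilon}\langle x\rangle^{2\nu+2\kappa+\epsilon-2}.$$
By Lemma 4(i), $v-c-c'F=O(t^{-\nu-\kappa+\epsilon})$ locally. By (4.5) and (4.6), $-c'\ge t^{-\nu-\epsilon}$. Taking $\epsilon<\kappa/2$ proves (7.5).

*Case 2: $d>0$ and $\gamma>2$.* Take $\kappa<\gamma-2$ in (3.4), with $j=1$. Lemma 4(i) with $\delta=2+\kappa$ gives $v-c-c'F=O(t^{-1-\kappa/2}Z^{-1})$ locally. Now use (3.6).

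*Case 3: $\gamma\le2$ and (R$_\theta$) holds with $\theta>2-\gamma$.* By (1.1), $d>0$. Since $A<0$, formula (1.2) gives $\gamma>1$ and $d+2\gamma>4$. We can therefore choose
$$2-\gamma<\beta=\beta_1<\min(\gamma,\theta_*),\qquad\max(0,2-d,2-\beta)<\delta_1<\delta<\gamma .$$
By (7.3) and (7.4), Lemma 3(i) applies to $w$ with $QR^{-\delta}=o(1/(tZ))$. By (3.4), also $\mathcal R(\bar v_1-c')=o(1/(tZ))$ locally. With (3.6), this proves (7.5).

*The radial statement.* Under (V), $F$ is radial by uniqueness. It is strictly increasing, because $r^{N-1}U^2F'=\int_0^rs^{N-1}U^2ds$. Hence $|x_t|\to r_*$.

Suppose $r_*>0$, and define $L_k$ with $V_0=V$. For $k\ge1$, the regular solution $U_k$ is positive and asymptotic to a multiple of $r^{A_k}$ [IKO, Theorem 1.1]. By Theorem 1(a) for $L_1$, the degree-one part of $u$ near $r=r_*$ is
$$Ct^{-N/2-A_1}U_1(r)\big(\Xi_0\cdot\omega+o(1)\big),\qquad C>0.$$
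The part of degree at least two has $L^2(S)$-norm at most $e^{-tL_2}\big(\|\varphi(r\,\cdot)\|_{L^2(S)}\big)$. By Theorem 1(a) and interior estimates, this part is $O(t^{-N/2-A_2})$ near $r=r_*$. Maximizing over the sphere through $x_t$ gives the direction. ∎

### 7.3 Proof of Theorem 5

The normalizations are possible by Lemma 1. Here $\gamma=1$, $d=N$, $\mathbf h=x+o(|x|)$ and $Z_1\sim2tZ$. Choose
$$1<\beta<\min(2,\theta_*),\qquad\beta_1=1,\qquad\delta_1=2-\beta.$$
Then $F$ is given by (7.2).

With $\kappa'=\kappa(1-1/\beta)$, estimate (7.3) implies
$$|\Delta_\mu w|\le C(tZ)^{-1}\langle x\rangle^{-1}(\langle x\rangle/R)^{\kappa'}.$$
Apply Lemma 3(ii) with $\delta=1+\kappa'$, using (7.4). We obtain $b=b(t)$ such that
$$|w-b\cdot(\mathbf h-\mathbf h(0))|\le C(tZ)^{-1}\langle x\rangle(\langle x\rangle/\sqrt t)^{\kappa'}\quad\text{in }B_{\sqrt t}.\tag{7.6}$$

To identify $b$, consider the sphere $r=a\sqrt t$. By (6.5), (6.7) and (7.2), on this sphere $w$ equals a constant plus $Z_1^{-1}(e^{-a^2/4}\,\Xi\cdot x+o(r))$. So (7.6) gives
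$$\limsup_{t\to\infty}|Z_1b-e^{-a^2/4}\Xi|\le Ca^{\kappa'}.$$
Letting $a\to0$ shows that $Z_1b\to\Xi$.

Using (3.6), we arrive at
$$2t\Big(\frac vc-1\Big)=-(N+o(1))F+\Big(\frac\Xi M+o(1)\Big)\cdot(\mathbf h-\mathbf h(0))+E_0(r,t)+E_1(x,t).\tag{7.7}$$
The two $o(1)$ terms depend only on $t$. The function $E_0$ is radial. For $r=o(\sqrt t)$ we have $E_0=o(\langle x\rangle^2)$ and $E_1=o(\langle x\rangle)$. If also $r\ge2R_0$, the same bounds hold for $r\partial_rE_0$ and $r\nabla E_1$ respectively, the latter by interior estimates. Finally, as $r\to\infty$,
$$(\mathcal R1)'\sim r/N,\qquad\nabla F_1\to0,\qquad\nabla\mathbf h\to I.$$

(a) By Theorem 2(b), $|x_t|=o(\sqrt t)$. Since $F\sim r^2/(2N)$, (7.1) and (7.7) force $x_t$ to be bounded. Its limit points lie in $\Pi$ by Theorem 2(b). Passing to the limit in (7.1) by means of (7.7) proves (a).

(b) Now $1\ll|x_t|\ll\sqrt t$. Differentiating (7.7) gives
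$$2t\,\nabla v/v=-s_tx_t+\Xi/M+o(1)\quad\text{at }x_t,$$
with $s_t\to1$. At a hot spot, $\nabla U/U=-\nabla v/v$. Since $U\to1$, (b) follows.

(c) The function $\chi(U-1)$ is the Newtonian potential of a bounded function that is $O(r^{-N-1-\epsilon})$. Expanding the kernel to first order gives (1.4). Interior estimates then give $\nabla U=\Lambda|S|^{-1}r^{1-N}(\omega+o(1))$. By (b),
$$|x_t|\sim\ell:=(2\Lambda t/|S|)^{1/N}.$$

Put $x=\ell y$ with $y=\rho\omega$. By (1.4) and (7.7), locally uniformly for $y\ne0$,
$$\frac{2t}{\ell^2}\Big(\frac{\bar u}c-1\Big)\to-\frac{\rho^{2-N}}{N-2}-\frac{\rho^2}2,\qquad\frac{2t}{\ell}\,\frac{u^\perp}c\to\Big(\rho\,\frac\Xi M-\rho^{1-N}z\Big)\cdot\omega.\tag{7.8}$$
Lemma 5 with $\rho_*=1$ and $\eta_t=1/\ell$ gives the direction.

The $y$-Laplacians of the two left sides in (7.8) are
$$2t\,(\partial_t\bar u+\overline{Vu})/c\qquad\text{and}\qquad2t\ell\,(\partial_tu^\perp+(Vu)^\perp)/c .$$
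Under (D), interpolation gives $\|V(\ell\,\cdot)\|_{C^\alpha}=O(\ell^{-N-1})=O(1/(t\ell))$ on annuli, for small $\alpha$. By (3.3) and (6.4), both Laplacians are therefore bounded in $C^\alpha_{\rm loc}$. Hence (7.8) holds in $C^2_{\rm loc}$. The radial limit has second derivative $-N$ at $\rho=1$, so Lemma 5 gives eventual uniqueness. ∎

**Remark.** Eventual uniqueness in case (b) needs an extra hypothesis, even for radial potentials. Take a smooth radial $U$ with $0<U<1$ and
$$U=1-r^{-1}\big(2+\tfrac32\sin\log r\big)\quad\text{for large }r.$$
Then $V=\Delta U/U$ satisfies (V), with $A=0$ and $\Pi=\emptyset$. By Theorems 2(b) and 5(b), $|x_t|\to\infty$ and $U'(|x_t|)>0$ for large $t$. But $U'<0$ on an unbounded sequence of intervals, so the hot spots cannot follow a continuous curve. The last assertion of [IKM, Theorem 3.3], as stated in the arXiv version, therefore needs such a hypothesis too.
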